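\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\J}{{\mathcal J}}
\newcommand{\E}{{\rm E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ad}{\mathop{\rm ad}}

\begin{document}

\title{All Hamiltonian Structures of the Riemann Equation\\ and Their Compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the local Hamiltonian representations of the Riemann equation with no bound on their order. Those without explicit $x$ form one compatible family, which contains $n+1$ arbitrary functions of $u$ in order $2n+1$. We also classify the representations with explicit $x$, among which incompatible pairs do occur. We prove that $u_t=cu_x$ is the only scalar evolution equation with two incompatible $x$-independent representations. Compatibility is also proved for semi-Hamiltonian systems without higher characteristic integrals, including polytropic gas dynamics with a generic exponent.
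\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian representation of an evolution equation $u_t=F[u]$ is an identity
\begin{equation}
F=\J\,\E(H), \label{REP}
\end{equation}
where $\E$ is the Euler operator, $H$ is a density, and $\J$ is a skew-adjoint differential operator satisfying the Jacobi identity. We call the representation {\em autonomous} if neither $\J$ nor $\E(H)$ contains $x$ explicitly. The bi-Hamiltonian scheme \cite{Mag,GD} starts from two representations whose operators are compatible, that is, span a linear space of Hamiltonian operators. Kersten, Krasil'shchik and Verbovetsky showed that for a scalar equation of order at least two, any two Hamiltonian operators preserved by the equation are compatible (Theorem 2 of \cite{KKV}).

Their theorem excludes first order equations, the basic example of which is the Riemann equation
\begin{equation}
u_t=uu_x. \label{RIE}
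\end{equation}
Olver and Nutku \cite{ON} found four Hamiltonian operators for (\ref{RIE}) and reported some pairs to be incompatible. Turhan \cite{Tur} corrected this by proving that
\begin{equation}
D\frac{1}{u_x}D\frac{1}{u_x}D+\sqrt{h}\,D\sqrt{h} \label{TUR}
\end{equation}
is Hamiltonian for every $h(u)$, where $D$ is the total $x$-derivative. He thus obtained infinitely many compatible representations of orders one and three. This leaves open which other representations exist, and whether they are compatible too.

The closest results on this question concern operators having momentum, i.e.\ representations of $u_t=u_x$. These were classified by Mokhov \cite{Mok} in orders one and three, and by Vodov\'a \cite{Vod} in order five, using the work of Cooke \cite{Coo}. De Sole, Kac and Wakimoto \cite{DKW} classified scalar Hamiltonian operators up to order $13$ and stated a conjecture for higher orders.

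Here we treat all orders at once, without using these classifications. Theorem 1 gives two normal forms for the Hamiltonian representations of any first order equation, and so also solves the momentum problem. Theorem 2 lists all autonomous representations of (\ref{RIE}). Theorem 3 settles the scalar case left out of \cite{KKV}: autonomous representations are always compatible unless $F=cu_x$. Theorem 4 finds the further $x$-independent operators of (\ref{RIE}) which appear when $H$ may contain $x$, and these give incompatible pairs. Theorem 5 extends compatibility to a class of systems of hydrodynamic type.

All statements are local. Functions are real, smooth, independent of $t$, and depend on $x$ and finitely many $u_k=D^ku$. A statement holds {\em near a generic point} if it holds near each point of an open dense set of jets. In proving such a statement we pass to smaller open sets without comment. A subscript $x$ always means the total derivative, $F_*$ is the Fr\'echet derivative of $F$, and $\dagger$ is the formal adjoint. The standard facts of the formalism are taken from \cite{OLV}.

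\section{Hierarchies From Hamiltonian Operators of Arbitrary Order}

Let $z,w,q$ be functions of $x,u,u_x$ which define a contact transformation, $\dd u-u_x\dd x=\rho\,(\dd w-q\,\dd z)$. Then $q=w_z$, $D_z=z_x^{-1}D$, and flows, variational derivatives and operators transform as
\begin{equation}
u_t=\rho\,w_t,\qquad \E_w=\frac{\rho}{z_x}\,\E_u,\qquad
\J=\rho\,\tilde\J\,\frac{\rho}{z_x}. \label{CON}
\end{equation}
The operator $\J$ is Hamiltonian if and only if $\tilde\J$ is \cite{Mok}. A skew-adjoint operator whose coefficients depend only on the independent variable is always Hamiltonian. We call it {\em quasiconstant}.

Take $z=u$ and $w=-x$, so that $\rho=u_x$. The quasiconstant operators become
\begin{equation}
\J=u_xL,\qquad L=\sum_{k=0}^{n}\left(c_k(u)\,\partial^{2k+1}+\partial^{2k+1}c_k(u)\right),
\qquad \partial=\frac{1}{u_x}D. \label{FAM}
\end{equation}
They form a linear space, so they are mutually compatible. The operator (\ref{TUR}) is the case $n=1$, $c_1=1/2$, $c_0=h/2$. This use of the hodograph transformation is known (see Example 3.2 of \cite{DKW}), and members of (\ref{FAM}) of orders three and five appear in \cite{Mok,Vod}. The new point will be that the family is complete.

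On functions of $u$ the operator $\partial$ acts as $\dd/\dd u$. Hence each solution $\xi(u)$ of the linear ordinary differential equation $L\xi=u$ gives a representation of (\ref{RIE}) with $H=\int\xi\,\dd u$. Given two such operators $L_0$ and $L_1$ with nonvanishing leading coefficients, solve successively $L_0\xi_0=u$ and $L_0\xi_{k+1}=L_1\xi_k$. The result is a bi-Hamiltonian Riemann hierarchy
\begin{equation}
u_{t_{k+1}}=(L_1\xi_k)\,u_x=u_xL_0\,\E\Big(\int\xi_{k+1}\dd u\Big)
=u_xL_1\,\E\Big(\int\xi_{k}\dd u\Big),\qquad k\geq0. \nonumber
\end{equation}

We shall also need the corresponding variables for a general equation $u_t=F(x,u,u_x)$ with $F\neq0$. By Darboux's theorem there are $z,w,q$ with
\begin{equation}
\dd u-u_x\dd x=F\,(\dd w-q\,\dd z). \label{REC}
\end{equation}
We call them {\em rectifying variables}. In these variables the equation is $w_t=1$, and $\partial/\partial w$ is the contact vector field with characteristic $F$. If $F=\lambda(u,u_x)u_x$, this field is
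\begin{equation}
\frac{\partial}{\partial w}=-\frac{\partial F}{\partial u_x}\frac{\partial}{\partial x}
+u_x^2\left(\frac{\partial\lambda}{\partial u}\frac{\partial}{\partial u_x}
-\frac{\partial\lambda}{\partial u_x}\frac{\partial}{\partial u}\right). \label{CHA}
\end{equation}
Any first integral $Z(z,q)$ of $\partial/\partial w$ with $\dd Z\neq0$ can serve as a new $z$. Indeed, choose $\tilde q(z,q)$ with $\dd Z\wedge\dd\tilde q=\dd z\wedge\dd q$, and then $S(z,q)$ with $\dd S=\tilde q\,\dd Z-q\,\dd z$. This gives
\begin{equation}
\dd w-q\,\dd z=\dd(w+S)-\tilde q\,\dd Z. \label{NEW}
\end{equation}

\section{Hamiltonian Structures of the First Order Equations}

Our results on scalar equations rest on the following theorem.

{\bf Theorem 1:} {\em Let $F(x,u,u_x)\neq0$, and let (\ref{REP}) be a Hamiltonian representation of any order. Near a generic point there are rectifying variables in which $\E_w(H)=1$ and the operator has one of the forms
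\begin{eqnarray}
{\rm (I)}&&\tilde\J=L,\quad L \mbox{ quasiconstant},\quad L(1)=1,\nonumber\\
{\rm (II)}&&\tilde\J=c\,D_z\frac{1}{w_z}D_z\frac{1}{w_z}D_z+2zD_z+1,\quad c\in{\mathbb R}\setminus\{0\}.\nonumber
\end{eqnarray}
Conversely, for any rectifying variables, each of these operators gives a Hamiltonian representation with $\J=F\tilde\J F/z_x$ and $\E(H)=z_x/F$.}

For the converse, note that exchanging $z$ and $w$ turns (II) into the second KdV operator
\begin{equation}
cD_w^3+2zD_w+z_w. \label{KDV}
\end{equation}
So both operators are Hamiltonian, and both send $1=\E_w(w)$ to $1$.

For the direct statement we pass to rectifying variables and rename them $x,u$. Thus
\begin{equation}
\J\xi=1,\qquad \xi=\E(H),\qquad \J=\sum_{k=0}^Na_kD^k,\qquad a_N\neq0,\qquad N=2n+1. \label{ONE}
\end{equation}
We shall attach to $\J$ a bundle of $N$-dimensional Lie algebras, and show that they are either abelian or three-dimensional. This takes four lemmas.

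Let $V$ be the trivial vector bundle of rank $N$ over the jet space. Put
\begin{equation}
\hat\psi=(\psi,D\psi,\dots,D^{N-1}\psi),\qquad e=(0,\dots,0,1/a_N),\qquad b=\hat\xi,
\qquad \omega_k=\dd u_k-u_{k+1}\dd x. \nonumber
\end{equation}
For a connection on $V$, we write $\nabla$ and $\nabla_i$ for the covariant derivatives along $D$ and $\partial/\partial u_i$.

{\bf Lemma 1:} {\em The bundle $V$ carries a fibrewise Lie bracket, an invariant nondegenerate symmetric form $\langle\,,\rangle$, and a connection preserving both. The curvature is $-\ad\Omega$, where
\begin{equation}
\Omega=e\,\dd x\wedge\omega_0+\sum_{i<j}\Omega_{ij}\,\omega_i\wedge\omega_j,\qquad \Omega_{ji}=-\Omega_{ij}, \nonumber
\end{equation}
is a covariantly closed $V$-valued form with finitely many terms. The coefficients of all these objects, and those of $b$, are independent of the coordinate $u$. Moreover,
\begin{eqnarray}
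&&\nabla\hat\psi=(\J\psi)\,e,\qquad\langle\hat\psi,e\rangle=\psi, \label{HAT}\\
&&\nabla b=e,\qquad \nabla_ib=\Omega_{i0},\qquad \nabla_0=\partial/\partial u-\ad b. \label{BEE}
\end{eqnarray}}

The construction is the usual one of the structure equations of a transitive Lie algebroid \cite{Mac}. The form is the Lagrange concomitant of $\J$, which for quasiconstant operators is used in \cite{DK}. The section $e$ plays the role of the characteristic element of a zero-curvature representation \cite{Mar}.

{\bf Proof:} Let $\theta$ be an odd variable and $\theta_k=D^k\theta$. Let $Q$ be the odd derivation commuting with $D$ such that
\begin{equation}
Qx=0,\qquad Qu=\J\theta,\qquad Q\theta=\tfrac12\E(\theta\,\J\theta). \nonumber
\end{equation}
The Jacobi identity for $\J$ is equivalent to $Q^2=0$ \cite{Get,KKV2}. Since $a_N\neq0$, the elements $\theta_0,\dots,\theta_{N-1}$ and $Qu_k=D^k\J\theta$, $k\geq0$, are free generators of the exterior algebra in the $\theta_k$. Identify $Qu_k$ with $\omega_k$ and adjoin $\dd x$. Then $\dd=Q+\dd x\,D$ extends the de Rham differential, and $\dd^2=0$. Sorting the terms of $\dd\hat\theta$ by their degree in $\hat\theta$, write
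\begin{equation}
\dd\hat\theta=-\tfrac12[\hat\theta,\hat\theta]-\Gamma\hat\theta+\Omega. \label{STR}
\end{equation}
This defines a skew bracket, a connection $\dd_\nabla=\dd+\Gamma$, and a two-form $\Omega$. The terms containing $\dd x$ give the first term of $\Omega$ and the first equation of (\ref{HAT}). Now expand $\dd^2\hat\theta=0$. Its parts of degree $3,2,1,0$ in $\hat\theta$ say respectively that the bracket is a Lie bracket, that the connection preserves it, that the curvature is $-\ad\Omega$, and that $\dd_\nabla\Omega=0$.

Let $\varphi$ be any variational derivative and $Y=\J\varphi$. We also write $Y$ for the evolutionary field with this characteristic. Let $\iota$ be the contraction $\theta_k\mapsto D^k\varphi$, $\dd x\mapsto0$, and put $\Lambda=Q\iota+\iota Q=\dd\iota+\iota\dd$. The definition of $Q$ gives $\Lambda u=Y$ and $\Lambda\theta=-Y_*^\dagger\theta+(\varphi_*-\varphi_*^\dagger)\J\theta$. Since $\varphi_*$ is self-adjoint and $\Lambda$ commutes with $Q$,
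\begin{equation}
\Lambda u=Y,\qquad\Lambda\theta=-Y_*^\dagger\theta,\qquad\Lambda(\J\theta)=Y_*\J\theta. \label{LIE1}
\end{equation}
On the other hand, (\ref{STR}) gives
\begin{equation}
\Lambda\hat\theta=\dd_\nabla\hat\varphi+\Omega(Y,\cdot)-\big(\Gamma(Y)+\ad\hat\varphi\big)\hat\theta. \label{LIE2}
\end{equation}
Take $\varphi=\xi$, so that $Y=1$. By (\ref{LIE1}), $\J$ is independent of $u$ and $\Lambda\hat\theta=0$. Then (\ref{LIE2}) yields (\ref{BEE}). In particular $\partial b/\partial u=\nabla_0b=0$.

Define the symmetric form by $D\langle\hat\psi,\hat\chi\rangle=\psi\,\J\chi+\chi\,\J\psi$. It contains the products $D^i\psi\,D^j\chi$ only for $i+j\leq N-1$, and the coefficient is $(-1)^ia_N$ when $i+j=N-1$. So the form is nondegenerate and satisfies (\ref{HAT}), and therefore $\nabla$ preserves it.

It remains to prove its invariance under $\nabla_i$ and under the bracket. Take $\varphi=\varphi(x)$ arbitrary, and let $\Lambda$ act on $\psi$ and $\chi$ as it does on $\theta$. By (\ref{LIE1}),
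\begin{equation}
D\Lambda\langle\hat\psi,\hat\chi\rangle=\big(\psi\,Y_*\J\chi-(Y_*^\dagger\psi)\,\J\chi\big)+(\psi\leftrightarrow\chi). \nonumber
\end{equation}
The right side is the total derivative of a bilinear expression in which each term contains some $D^k\J\psi$ or $D^k\J\chi$. Since $D$ is injective on bilinear expressions, $\Lambda\langle\hat\psi,\hat\chi\rangle$ vanishes modulo these factors. Reading (\ref{LIE2}) modulo the $\omega_k$, we conclude that $\nabla_Y+\ad\hat\varphi$ preserves the form. At a given point, $\hat\varphi$ and any finite number of the $D^kY$ can be prescribed independently. Hence each $\nabla_i$ and each $\ad\hat\varphi$ preserves it. $\square$

The curvature formula and $[\partial/\partial u_i,D]=\partial/\partial u_{i-1}$ give
\begin{equation}
[\nabla_i,\nabla]=\nabla_{i-1}\quad(i\geq1),\qquad[\nabla_0,\nabla]=\ad e. \label{COM}
\end{equation}
Put $e_k=\nabla^ke$. Repeated differentiation of $\langle\hat\psi,e\rangle=\psi$ shows that $\langle\hat\psi,e_k\rangle=D^k\psi$ for $k<N$. Thus $e_0,\dots,e_{N-1}$ is a basis of $V$. With one more differentiation we obtain
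\begin{equation}
\langle e,e_k\rangle=0\quad(k<N-1),\qquad\langle e,e_{N-1}\rangle=\frac1{a_N},\qquad\sum_{k=0}^Na_ke_k=0. \label{BACK}
\end{equation}
It follows that $\langle e_i,e_k\rangle$ is zero for $i+k<N-1$ and equals $(-1)^i/a_N$ for $i+k=N-1$. Let $V_k$ be the span of $e_0,\dots,e_k$, and $V_{-1}=0$. Then
\begin{equation}
V_k^\perp=V_{N-2-k};\qquad f\in V_k\setminus V_{k-1},\;\;k\leq N-2\;\Longrightarrow\;\nabla f\in V_{k+1}\setminus V_k. \label{FLAG}
\end{equation}

{\bf Lemma 2:} {\em Let $0\leq r<n$ and $k\geq1$. Let $g$ span $V_r$ modulo $V_{r-1}$, and put $f=\nabla_kg$. Suppose that $\nabla_iV_{r-1}\subset V_{r-1}$, $\nabla_if=0$ and $\nabla_{i+1}g=0$ for all $i\geq k$. Suppose also that $\nabla_{k-1}g\equiv\kappa\nabla f$ modulo $V_r+{\mathbb R}f$, with a constant $\kappa\geq0$. Then $f\in V_r$.}

{\bf Proof:} The bundle $V_{r+j}$ is spanned by $V_{r-1}$ and $g,\dots,\nabla^jg$. By (\ref{COM}),
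\begin{equation}
\nabla_i\nabla^jg=0\quad(i>k+j),\qquad\nabla_{k+j}\nabla^jg=f,\qquad\nabla_{k+j-1}\nabla^jg=j\nabla f+\nabla_{k-1}g. \nonumber
\end{equation}
Hence $\nabla_{k+n-r}$ preserves $V_{n-1}$, and therefore also $V_{n-1}^\perp=V_n$. Applying it to $\nabla^{n-r}g$ gives $f\in V_n$.

Suppose that $f\in V_{r+j}\setminus V_{r+j-1}$ with $1\leq j\leq n-r$. Then $V_{r+j}=V_{r+j-1}+{\mathbb R}f$, and this bundle is preserved by $\nabla_{k+j-1}$. Applying that derivative to $\nabla^jg$ gives $(j+\kappa)\nabla f\in V_{r+j}$, contrary to (\ref{FLAG}). $\square$

{\bf Lemma 3:} {\em Let $(s,v)$ be $(x,u)$ or $(u,-x)$, and use the jet coordinates $s,v,v_1,\dots$ of $v(s)$. Denote by a prime and by $\delta$ the covariant derivatives along $\partial/\partial s$ and $\partial/\partial v$. Suppose that $\Omega=e\,\dd s\wedge\dd v$ and that $\dd_\nabla e$ is a multiple of $\dd s$. Put $g_0=e$ and $g_{k+1}=g_k'$. Then for every $k<N$ the sections $g_0,\dots,g_k$ span $V_k$, and $\delta g_k\in V_k$.}

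{\bf Proof:} Rescaling $D$ does not change the flag. So (\ref{COM}), (\ref{FLAG}) and Lemma 2 also hold in the coordinates $s,v,v_1,\dots$, to which $\nabla$ and $\nabla_i$ refer in this proof. Call a section {\em basic} if all $\nabla_i$ with $i\geq1$ kill it. The section $e$ is basic, and both the prime and $\delta$ preserve basic sections. For basic $g$,
\begin{equation}
\nabla g=g'+v_1\delta g,\qquad\delta(g')=(\delta g)'+[e,g]. \nonumber
\end{equation}
Let $U_k$ be the span of $g_0,\dots,g_k$. If $\delta g_k\in U_k$ for all $k<p$, then $U_k=V_k$ for all $k\leq p$. If the lemma fails, there is therefore a least $p\leq N-2$ with $f=\delta g_p\notin U_p$. Since $\delta e=0$, we have $p\geq1$.

Define a skew array by $P_{00}=0$, and by $P_{j0}=\delta g_{j-1}$ and $P_{ji}=[g_{j-1},g_{i-1}]$ for $i,j\geq1$. It satisfies $P_{ji}'=P_{j+1,i}+P_{j,i+1}$, so that
\begin{equation}
P_{ji}=\sum_{l=0}^i(-1)^{i-l}\binom{i}{l}P^{(l)}_{i+j-l,0}. \nonumber
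\end{equation}
By the choice of $p$, this gives modulo $U_{i+j-1}$
\begin{equation}
P_{ji}\equiv\begin{cases}0,&i+j\leq p,\\(-1)^if,&i+j=p+1,\\(-1)^i(\delta g_{p+1}-if'),&i+j=p+2.\end{cases} \label{PIJ}
\end{equation}
From $P_{0,p+1}=-f$ we see that $p$ is even, so $p\leq N-3$. From $P_{0,p+2}=-\delta g_{p+1}$ we get $\delta g_{p+1}\equiv\frac{p+2}{2}f'$ modulo $U_{p+1}$.

Put $W=U_p+{\mathbb R}f$. Then $\delta U_p\subset W$. By (\ref{PIJ}), $f\equiv[e,g_{p-1}]$ modulo $U_p$, and
$\delta[e,g_{p-1}]=[e,\delta g_{p-1}]\in[e,U_{p-1}]\subset W$. Hence $\delta W\subset W$.

The section $g=\nabla g_p=g_{p+1}+v_1f$ spans $V_{p+1}$ modulo $V_p$. It is killed by $\nabla_i$ for $i\geq2$, and
\begin{equation}
\nabla_1g=f,\qquad\delta g\equiv\frac{p+2}{2}\nabla f\quad\mbox{modulo } V_{p+1}+{\mathbb R}f. \label{DG}
\end{equation}
We claim that $f\in V_{p+1}$. If $p+1<n$, this is Lemma 2 with $r=p+1$ and $k=1$. Otherwise $0\leq N-3-p\leq p$, so $V_{p+1}=U_{N-3-p}^\perp$ is preserved by $\nabla_1$, and the claim follows again. Thus $V_{p+1}=W$ and $\delta g\in V_{p+1}$. By (\ref{DG}), $\nabla f\in V_{p+1}$, contrary to (\ref{FLAG}). $\square$

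{\bf Lemma 4:} {\em Let $b(x)$ be a smooth curve in a real Lie algebra $\mathfrak g$ of dimension $N$, and let $W_k$ be the span of $b',\dots,b^{(k)}$. If $W_N=\mathfrak g$, $[b,b']=0$ and $[b,W_k]\subset W_k$ for all $x$ and $k$, then $\mathfrak g$ is abelian.}

{\bf Proof:} Write $[b,b^{(k)}]\equiv\nu_kb^{(k)}$ modulo $W_{k-1}$. Differentiation gives $[b',b^{(k)}]\equiv(\nu_k-\nu_{k+1})b^{(k+1)}$ modulo $W_k$, for $k<N$. Since $\ad b$ and $\ad b'$ commute, $(\nu_k-\nu_{k+1})^2=0$. As $\nu_1=0$, we get $[b,W_k]\subset W_{k-1}$ for $k\leq N$. In particular $\ad b$ is nilpotent.

Let $I$ be an ideal of codimension $d\geq1$, and denote projection to $\mathfrak g/I$ by a bar. No nonzero linear form vanishes on $\bar b$ or on $\bar b'$ throughout an interval. By the Wronskian criterion, both $\bar b,\dots,\bar b^{(d-1)}$ and $\bar b',\dots,\bar b^{(d)}$ are bases of $\mathfrak g/I$ for generic $x$.

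If $\mathfrak g/I$ were semisimple, the Jacobson--Morozov theorem would give $\bar b\in[\bar b,\bar W_d]\subset\bar W_{d-1}$, which is impossible. So $\mathfrak g$ is solvable. Its ad-nilpotent elements then form its nilradical. Since the $b(x)$ span $\mathfrak g$, the algebra is nilpotent.

Finally take $I=[\mathfrak g,\mathfrak g]$. For generic $x$ we have $\mathfrak g=W_d\oplus I$ and $[b,W_d]\subset W_d\cap I=0$, whence $[b,\mathfrak g]\subset[\mathfrak g,I]$. Therefore $I=[\mathfrak g,I]$, and nilpotency forces $I=0$. $\square$

{\bf Proof of Theorem 1:} {\em Step 1: $\Omega_{ij}=0$ for $i+j>1$.} Suppose that the largest $i+j$ with $\Omega_{ij}\neq0$ is $m>1$, and put $f=\Omega_{m0}$. The identity $\dd_\nabla\Omega=0$ contains the equations
\begin{eqnarray}
&&\nabla\Omega_{ij}+\Omega_{i-1,j}+\Omega_{i,j-1}=0\qquad(i,j\geq1), \label{BI1}\\
&&\nabla_i\Omega_{jk}+\nabla_j\Omega_{ki}+\nabla_k\Omega_{ij}=0. \label{BI2}
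\end{eqnarray}
Equations (\ref{BI1}) with $i+j=m+1$ give $\Omega_{m-j,j}=(-1)^jf$. So $f\neq0$, and $m$ is odd by skew-symmetry. The alternating sum of (\ref{BI1}) over $i+j=m$ gives $\Omega_{m-1,0}=\frac{m-1}{2}\nabla f$. From (\ref{BEE}) and (\ref{COM}) we now obtain
\begin{equation}
\nabla_ie=0\quad(i>m+1),\qquad\nabla_{m+1}e=f,\qquad\nabla_me=\frac{m+1}{2}\nabla f. \label{TOP}
\end{equation}
Equation (\ref{BI2}) with $(j,k)=(m-1,1)$ gives $\nabla_if=0$ for $i\geq m$.

If $N\geq3$, Lemma 2 with $g=e$ and $k=m+1$ shows that $e$ is a multiple of $f$. Then $\nabla_me\in V_0$, which contradicts (\ref{TOP}) and (\ref{FLAG}).

If $N=1$, consider $\xi=\langle b,e\rangle$. It has order at most $m+1$, and
\begin{equation}
\frac{\partial\xi}{\partial u_{m+1}}=\langle b,f\rangle,\qquad
\frac{\partial\xi}{\partial u_m}=\langle f,e\rangle+\frac{m+1}{2}\langle b,\nabla f\rangle. \nonumber
\end{equation}
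Self-adjointness of $\xi_*$ requires $\partial\xi/\partial u_m=\frac{m+1}{2}D(\partial\xi/\partial u_{m+1})$. This means $(m-1)\langle e,f\rangle=0$, which is impossible in a bundle of rank one.

{\em Step 2: normalization of the Hamiltonian.} By Step 1 and (\ref{BEE}), the function $Z=\frac12\langle b,b\rangle$ depends only on $x$ and $u_1$, and $DZ=\xi\neq0$. Use (\ref{NEW}) to make $Z$ the independent variable. By (\ref{CON}), we again have (\ref{ONE}), now with $\xi=1$. If $N=1$, skew-adjointness and $\J(1)=1$ give $\J=2(x+{\rm const})D+1$, which is of type (I).

From now on $N\geq3$, and we apply Lemma 1 and Step 1 to the transformed operator. We have
\begin{equation}
\langle b,e\rangle=1,\qquad\langle b,e_1\rangle=0,\qquad\langle b,b\rangle=2x+{\rm const}. \label{BB}
\end{equation}
Put $f=\Omega_{10}=\nabla_1b$. Then (\ref{TOP}) holds with $m=1$, and (\ref{BI2}) gives $\nabla_if=0$ for $i\geq2$. By Lemma 2 with $g=e$ and $k=2$, $f$ is a multiple of $e$. But $\langle b,f\rangle=0$ by the last equation of (\ref{BB}), so $f=0$. Thus
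\begin{equation}
\Omega=e\,\dd x\wedge\dd u,\qquad\nabla_ie=0\quad(i\geq1), \nonumber
\end{equation}
and the $\nabla_i$ commute with each other.

{\em Step 3: two cases.} We claim that $\nabla_0e\in V_1$. For $N=3$ this holds because $\langle e,e\rangle=0$ and $V_1=V_0^\perp$. For $N\geq5$ apply Lemma 2 with $g=e_1$ and $r=k=\kappa=1$. Its hypotheses hold because (\ref{COM}) gives
\begin{equation}
\nabla_ie_1=0\quad(i\geq2),\qquad\nabla_1e_1=\nabla_0e,\qquad\nabla_0e_1=\nabla\nabla_0e. \label{EONE}
\end{equation}
Since $\nabla_0e=-[b,e]$ is orthogonal to $b$, it is a multiple of $e_1$ by (\ref{BB}). There are two cases.

{\em Case A: $\nabla_0e=0$.} Lemma 3 applies with $s=x$. Here $g_k=b^{(k+1)}$ and $\delta g_k=-[b,g_k]$. Trivialize $V$ by parallel transport along any integral line of $\partial/\partial x$. The curve $b(x)$ then satisfies the hypotheses of Lemma 4, so the bracket vanishes. By (\ref{COM}), $\nabla_ie_k=0$ for all $i,k\geq0$. By (\ref{BACK}), all the $a_k$ depend only on $x$. This is type (I).

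{\em Case B: $\nabla_0e\neq0$.} Write $e_1=\sigma\nabla_0e$. The function $\sigma$ is nonzero and independent of $u$, and (\ref{EONE}) shows that $\sigma-u_1$ depends only on $x$. Adding a function of $x$ to $u$, we may assume $\sigma=u_1$. Then $\dd_\nabla e=(\nabla_0e)\,\dd u$, and Lemma 3 applies with $s=u$. It says that the vectors $(-\ad b)^ke$, $k<N$, form a basis of each fibre $\mathfrak g$. Hence the kernel of $\ad b$ is ${\mathbb R}b$.

Suppose that $I$ is a nonzero proper ideal of $\mathfrak g$. The operator $\ad b$ is singular on $\mathfrak g/I$, hence also on the dual module $I^\perp$. So $b\in I^\perp$. The same argument for the ideal $I^\perp$ gives $b\in I$. Then $\langle b,b\rangle=0$, which by (\ref{BB}) fails at a generic point. Thus $\mathfrak g$ is simple. Its complexification is semisimple and has an element with a one-dimensional centralizer, so it has rank one. Therefore $N=3$.

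The function $\langle\nabla_0e,\nabla_0e\rangle$ is independent of $u$ and of all the $u_i$. It is also independent of $x$, because $\nabla_{\partial/\partial x}\nabla_0e=\nabla_0\nabla_{\partial/\partial x}e-[e,e]=0$. From $-1/a_3=\langle e_1,e_1\rangle$ we get $a_3=c/u_1^2$ with constant $c$. The skew-adjoint operator $\J-cDu_1^{-1}Du_1^{-1}D$ then has order one and sends $1$ to $1$. After a shift of $x$ it equals $2xD+1$. This is type (II), and the proof is complete. $\square$

For $F=u_x$, the rectifying variables satisfy $\partial/\partial w=-\partial/\partial x$. Taking $-w$ and $z$ as the new $x$ and $u$, we extend the results of \cite{Mok,Vod} to all orders. Near a generic point, a scalar Hamiltonian operator has momentum exactly when a contact transformation commuting with $x$-translations takes it to a nonzero operator (\ref{FAM}) or to $cD^3+2uD+u_x$.

\section{Completeness and Compatibility of the Autonomous Structures}

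The results of this section follow from one consequence of Theorem 1.

{\bf Lemma 5:} {\em Let $F=\lambda(u,u_x)u_x\neq0$ with $\dd\lambda\neq0$. Near a generic point, every autonomous representation of $u_t=F$ has the form
\begin{equation}
\J=F\,L\,\frac{F}{\lambda_x},\qquad\E(H)=\psi(\lambda)\frac{\lambda_x}{F}, \label{AUT}
\end{equation}
where $L$ is a quasiconstant operator in the independent variable $\lambda$. All operators of this form are Hamiltonian.}

{\bf Proof:} Take the variables of Theorem 1, and put $\xi=\E(H)$ in the original variables. Then $z_x=\xi F=\xi\,\J\xi$. Since $\J$ is skew-adjoint, integration by parts writes $\xi\,\J\xi$ as the total derivative of a differential polynomial in $\xi$ and the coefficients of $\J$. This polynomial has no explicit $x$ and differs from $z$ by a constant. So $z=z(u,u_x)$. The field (\ref{CHA}) kills $z$, and therefore $z$ is a function of $\lambda$.

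In type (II) the leading coefficient of $\J$ is $cF^2/(z_xw_x)^2$. So $w_x$ has no explicit $x$, and $\partial w/\partial x$ is constant. But evaluating (\ref{REC}) on $\partial/\partial x$ gives $\partial w/\partial x=-1/\lambda$, which is not constant. Hence the representation is of type (I).

Replacing $z$ by $\lambda$ keeps the variables rectifying and the operator quasiconstant. Both assertions now follow from (\ref{CON}). $\square$

{\bf Theorem 2:} {\em In the region $u_x\neq0$, the autonomous Hamiltonian representations of the Riemann equation are locally exactly those with $\J=u_xL$ as in (\ref{FAM}) and $\E(H)=\xi(u)$, where $L\xi=u$. In particular, their operators are mutually compatible.}

{\bf Proof:} Section II shows that these are representations. Conversely, for $\lambda=u$ formula (\ref{AUT}) reads $\J=u_x\,(uLu)$ and $\E(H)=\psi(u)/u$, which has the stated form. Expand $u_x^{-1}\J$ in powers of $\partial$. We have shown that the derivatives of its coefficients, and of $\E(H)$, with respect to $u_1,u_2,\dots$ vanish on a dense set. They therefore vanish wherever $u_x\neq0$. $\square$

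The leading coefficient of (\ref{FAM}) is $2c_nu_x^{-2n}$. So the only autonomous structures which remain smooth across $u_x=0$ are those of first order.

{\bf Theorem 3:} {\em Let $F(u,u_1,\dots,u_m)$ be of any order, and suppose that on no open set is it a constant multiple of $u_x$. Then the operators of any two autonomous Hamiltonian representations of $u_t=F$ are compatible. For every constant $c$, the equation $u_t=cu_x$ has two incompatible autonomous representations.}

{\bf Proof:} The Schouten bracket of the two operators is a bidifferential operator with smooth coefficients, so it suffices to work near a generic point. If $F$ has order $m\geq2$ there, the result is that of \cite{KKV}. The reason is that the bracket is preserved by the flow, while taking the Lie derivative multiplies its principal symbol, up to sign, by the nonzero polynomial
\begin{equation}
\frac{\partial F}{\partial u_m}\big((\alpha+\beta)^m+(-\alpha)^m+(-\beta)^m\big). \nonumber
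\end{equation}
If $F$ has order at most one, both operators lie in the linear space (\ref{AUT}) of Hamiltonian operators.

For the last statement we use the following test. Suppose that $GDG$ is compatible with $D$. Then the flow which $GDG$ assigns to the Casimir $\int u\,\dd x$ of $D$ preserves $D$. This flow is $u_t=\frac12D(G^2)$, and it preserves $D$ only if $(G^2)_*$ is self-adjoint. For $G$ of second order, $G^2$ must therefore be affine in $u_{xx}$.

The operator $u_{xx}^{-1}Du_{xx}^{-1}$ is Hamiltonian, being the Legendre transform of $D$ \cite{Mok,DKW}. It fails the test, and
\begin{equation}
cu_x=D\,\E\Big(\frac{cu^2}{2}\Big)=\frac1{u_{xx}}D\frac1{u_{xx}}\,\E\Big(-\frac{cu_x^4}{24}\Big).\qquad\square \nonumber
\end{equation}

\section{Incompatible Structures of the Riemann Equation}

For the Riemann equation, the first integrals of (\ref{CHA}) are the functions of $u$ and $x-u/u_x$. Any nonconstant one can serve as $z$ in Theorem 1, and this produces all representations with explicit $x$. For example, $z=u$ and $w=-x/u$ in type (II) give
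\begin{equation}
uu_x=u\Big(cD\frac1{(x/u)_x}D\frac1{(x/u)_x}D+2uD+u_x\Big)u\;\E(\ln|u|). \nonumber
\end{equation}
Here $H$ is free of $x$ but the operator is not. The opposite situation is described next.

{\bf Theorem 4:} {\em Let $uu_x=\J\E(H)$ be a Hamiltonian representation in which $\J$ has no explicit $x$, while $H$ is arbitrary. Near a generic point, $\J$ is of the form (\ref{FAM}) or
\begin{equation}
\J=uu_x\,P\Big(\frac1{z_x}D\Big)\frac{uu_x}{z_x},\qquad z=x-\frac{u}{u_x}+\phi(u), \label{SEC}
\end{equation}
where $P\neq0$ is an odd polynomial with constant coefficients and $\phi$ is arbitrary. All the operators (\ref{SEC}) occur.}

{\bf Proof:} In the variables of Theorem 1, the translation flow has characteristic $\sigma=u_x/F=1/u$, which is a function of $z$ and $q$. This flow preserves both the equation and the operator. So the derivative $\int\sigma\,\dd z$ of the Hamiltonian $\int w\,\dd z$ along it is a Casimir:
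\begin{equation}
\tilde\J\big(D_z(\partial\sigma/\partial q)\big)=0. \nonumber
\end{equation}
If $D_z(\partial\sigma/\partial q)=0$, then $\E(H)$ is translation invariant and Theorem 2 applies. Suppose that it is nonzero.

Comparing highest derivatives shows that a function killed by a nonzero quasiconstant operator, or by (\ref{KDV}), depends only on the independent variable. For (\ref{KDV}), the coefficient of $z_w$ then shows that the function is zero. So we are in type (I), and $\sigma=\alpha(z)q+\beta(z)$ with $\alpha\neq0$.

Replace $z$ by $\int\alpha^{-1}\dd z$ and $w$ by $w+\int\beta\alpha^{-1}\dd z$. The operator stays quasiconstant, and now $\sigma=q$, that is, $\partial/\partial x=\partial/\partial z$. Hence $\tilde\J$ has constant coefficients. Also $z$ is a first integral with $\partial z/\partial x=1$, which gives (\ref{SEC}).

Conversely, this $z$ is a first integral, so by (\ref{NEW}) it is part of a set of rectifying variables. A Hamiltonian for (\ref{SEC}) is $\int\psi(z)w\,\dd z$, where $P(D_z)\psi=1$. $\square$

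The simplest case, $P(D_z)=D_z$ and $\phi=0$, is
\begin{equation}
uu_x=\frac{u_x^3}{u_{xx}}D\frac{u_x^3}{u_{xx}}\;\E\Big(\frac{u}{6u_x^2}-\frac{x}{2u_x}\Big). \label{INC}
\end{equation}
It can be checked directly, since the variational derivative is $u_{xx}u_x^{-3}(x-u/u_x)$ and $D(x-u/u_x)=uu_{xx}/u_x^2$. By the test in the proof of Theorem 3, this operator is incompatible with $D$. So the Riemann equation does have incompatible $x$-independent Hamiltonian operators, and the condition on $\E(H)$ in Theorems 2 and 3 cannot be dropped.

\section{Compatibility for Systems of Hydrodynamic Type}

Olver and Nutku \cite{ON} also gave four Hamiltonian operators for polytropic gas dynamics. To cover this case, consider
\begin{equation}
r^i_t=\lambda^i(r)\,r^i_x,\qquad i=1,\dots,M, \label{SYS}
\end{equation}
with distinct speeds $\lambda^i$, in the region where all $r^i_x\neq0$. There is no summation convention, and $\partial_j=\partial/\partial r^j$.

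We use the following results of Tsarev \cite{Tsa}. The system is semi-Hamiltonian if there are functions $\eta_k$ with $\partial_j\ln\eta_k=\partial_j\lambda^k/(\lambda^j-\lambda^k)$ for $j\neq k$. This always holds for $M=2$. The functions $\beta_{jk}=\partial_j\eta_k/\eta_j$ then satisfy $\partial_l\beta_{jk}=\beta_{jl}\beta_{lk}$ for distinct indices. The solutions of
\begin{equation}
R_{jk}:=\partial_j\psi_k-\beta_{jk}\psi_j=0,\qquad j\neq k, \label{LIN}
\end{equation}
give mutually commuting {\em hydrodynamic flows} $r^k_\tau=\mu^kr^k_x$ with $\mu^k=\psi_k/\eta_k$, one of which is (\ref{SYS}). The solutions of $\partial_j\psi^*_k=\beta_{kj}\psi^*_j$ give densities $h(r)$, with $\partial_kh=\eta_k\psi_k^*$, conserved by all these flows.

In both linear systems the $k$th unknown can be prescribed freely on the $k$th coordinate axis through a point $r_0$. Prescribe $(r^j-r^j_0)^p$ on the $j$th axis and zero on the others. We call the result a {\em test solution}. Among its derivatives of order at most $p$, only $\partial_j^p$ of the $j$th component is nonzero at $r_0$.

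An {\em $i$-integral} is a differential function $I$ without explicit $x$ such that $(D_t-\lambda^iD)I=0$.

{\bf Theorem 5:} {\em Let (\ref{SYS}) be semi-Hamiltonian, and suppose that for each $i$ all local $i$-integrals are functions of $r^i$. Then every skew-adjoint matrix differential operator without explicit $x$ which is preserved by (\ref{SYS}) is Hamiltonian. In particular, all $x$-independent local Hamiltonian operators of (\ref{SYS}) are mutually compatible.}

{\bf Proof:} We first construct the classical formal wave solutions of (\ref{LIN}). Fix $i$, and look for $\psi_k=\Psi_{ki}(r,\zeta)\exp(\zeta r^i)$, where $\Psi_{ki}=\delta_{ki}+O(\zeta^{-1})$ is a formal series. The equations $R_{ik}=0$ determine each $\psi_k$, $k\neq i$, from $\psi_i$. For distinct indices one has identically
\begin{equation}
\partial_lR_{jk}-\partial_jR_{lk}=\beta_{lk}R_{jl}-\beta_{jk}R_{lj}. \nonumber
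\end{equation}
Omitting the exponential, suppose that all $R_{ji}=O(\zeta^{-m})$. This holds for $m=1$ when $\Psi_{ii}=1$. The identity with $l=i$ gives $R_{jk}=O(\zeta^{-m-1})$ for $j,k\neq i$. The identity with $k=i$ then shows that the coefficients of $\zeta^{-m}$ in the $R_{ji}$ have the form $\partial_j\varphi$. Subtracting $\varphi\zeta^{-m}$ from $\Psi_{ii}$ raises $m$ by one. So the series exists.

Put $\Delta_i=(r^i_x)^{-1}D$. Let $T$ be the matrix pseudodifferential operator with entries $r_x^k\eta_k^{-1}\Psi_{ki}(r,\Delta_i)$, the coefficients standing on the left. Its leading term is an invertible diagonal matrix, so $T$ is invertible. For a hydrodynamic flow $Y$, the linearized operator $D_\tau-Y_*$ sends the vector with components $r^k_x\psi_k/\eta_k$ to the one with components
\begin{equation}
\frac{r^k_x}{\eta_k}\Big((D_\tau-\mu^kD)\psi_k-\sum_{j\neq k}(\mu^j-\mu^k)r^j_x\beta_{jk}\psi_j\Big). \label{LINZ}
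\end{equation}
The derivation $D_\tau-\mu^iD$ commutes with $\Delta_i$, since their commutator is a multiple of $D$ which kills $r^i$. Therefore
\begin{equation}
(D_\tau-\mu^kD)\circ\Psi_{ki}=\Psi_{ki}\circ(D_\tau-\mu^iD)
+\sum_{j\neq k}(\mu^j-\mu^k)r^j_x\big(\partial_j\Psi_{ki}+\delta_{ji}\Psi_{ki}\Delta_i\big). \nonumber
\end{equation}
Together with (\ref{LIN}) and (\ref{LINZ}), this gives $(D_\tau-Y_*)T=T(D_\tau-\mu D)$, where $\mu={\rm diag}(\mu^i)$.

Write the given operator as $\J=T\,K\,{\rm diag}(1/r^i_x)\,T^\dagger$. The condition that $Y$ preserves $\J$ is $(D_\tau-Y_*)\J=\J(D_\tau+Y_*^\dagger)$, and it becomes
\begin{equation}
(D_\tau-\mu D)K=K(D_\tau-\mu D). \label{KKK}
\end{equation}
By assumption this holds for $\mu=\lambda$. Since the speeds are distinct, comparing leading coefficients shows that $K$ is diagonal. Writing $K^{ii}=\sum_lI_l\Delta_i^l$, we see that each $I_l$ is an $i$-integral, hence a function of $r^i$. But then (\ref{KKK}) holds for every hydrodynamic flow. So all these flows preserve $\J$.

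It follows that, for each conserved density $h(r)$ as above, $\J\E(h)$ commutes with every hydrodynamic flow. Write its components as $r^k_x\psi_k/\eta_k$, where the $\psi_k$ are differential functions. Then (\ref{LINZ}) vanishes for all $Y$. If the highest order among the $\psi_k$ were $p\geq1$, the flows given by the test solutions would yield $\partial\psi_k/\partial r^j_p=0$ for all $j,k$, a contradiction. So the $\psi_k$ depend only on $r$, and (\ref{LINZ}) with $\mu=\lambda$ gives (\ref{LIN}). Thus $\J\E(h)$ is itself a hydrodynamic flow.

For two such densities, the flows $\J\E(h_1)$ and $\J\E(h_2)$ therefore commute, and $\E(h_1)\cdot\J\E(h_2)$ is a total derivative. So the Schouten bracket of $\J$ with itself, which is a bidifferential operator, vanishes on the pair $\E(h_1),\E(h_2)$. By the test solutions and $r^i_x\neq0$, the $x$-jets of the $\E(h)$ span all jets of any finite order at each point. Hence the bracket is zero. $\square$

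For a polytropic gas with exponent $\gamma\neq1$ we have $M=2$ and, up to the sign of $t$,
\begin{equation}
\lambda^1=\frac{\gamma+1}{4}r^1+\frac{3-\gamma}{4}r^2,\qquad
\lambda^2=\frac{3-\gamma}{4}r^1+\frac{\gamma+1}{4}r^2. \nonumber
\end{equation}
The hypothesis of Theorem 5 holds whenever $\epsilon=(3-\gamma)/(2\gamma-2)$ is not an integer. To see this, use the hydrodynamic flows
\begin{equation}
\mu^i=\frac{W}{\zeta-r^i},\qquad W=\big((\zeta-r^1)(\zeta-r^2)\big)^{-\epsilon}, \nonumber
\end{equation}
with a real parameter $\zeta>r^1,r^2$. By (\ref{LIN}), the derivations $D_\tau-\mu^1D$ and $D_t-\lambda^1D$ commute. So if $I$ is a $1$-integral, then so is $(D_\tau-\mu^1D)I=WR$, where $R$ is rational in $\zeta$.

Suppose that the Laurent series of $R$ at $\zeta=r^2$ begins with $a(\zeta-r^2)^\nu$, $a\neq0$. The leading term of $(D_t-\lambda^1D)(WR)=0$ gives $(\epsilon-\nu)a(\lambda^2-\lambda^1)r^2_x=0$, which is impossible. Hence $R=0$. If $I$ has order $p\geq1$, the coefficient of $(\zeta-r^j)^{-p-1}$ in $R$ is
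\begin{equation}
(\epsilon+1)\cdots(\epsilon+p)\,(r^j_x)^{p+1}\,\partial I/\partial r^j_p, \nonumber
\end{equation}
and this is nonzero for some $j$. So $I$ has order zero, and then $\partial_2I=0$. The $2$-integrals are treated in the same way.

For these exponents, which include the shallow water value $\gamma=2$, the four operators of \cite{ON} are therefore compatible with each other and with every other $x$-independent local Hamiltonian operator of the system.

\section{Conclusions}

The infinite families of \cite{Tur} lie in the two lowest orders of the family (\ref{FAM}), and the Riemann equation has no other autonomous Hamiltonian structure. Their compatibility is an instance of a general fact: among scalar evolution equations, only $u_t=cu_x$ has incompatible autonomous representations. When explicit $x$ is allowed, Theorem 1 still describes all representations near a generic point, and (\ref{INC}) shows that compatibility can fail.

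For systems we assumed that there are no higher characteristic integrals. The Riemann equation has the integral $u_{xx}/u_x^3$, and (\ref{INC}) shows that Theorem 5 is false without this assumption. We leave open whether autonomous representations remain compatible for genuinely nonlinear systems which do have such integrals. Nonlocal operators have not been considered.

\end{document}
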